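\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\LL{\mathcal L}
\def\FF{\mathcal F}
\def\II{\mathcal I}
\def\L{\Lambda}
\def\nur{\nu_\rho}
\def\e{\varepsilon}
\newcommand{\lip}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{On large deviations for occupation times of asymmetric exclusion
processes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite range exclusion process on $\Z^d$ in equilibrium, we show that
time averages of local functions have exponentially small deviation
probabilities if and only if the walk of a single particle is transient.
This covers processes with a drift in dimensions one and two, at every
density. For occupation times, and for all monotone local functions, we
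obtain a full large deviation principle, whose rate function is a decreasing
limit of finite volume Donsker-Varadhan rate functions. Except at density
$1/2$ in dimensions $d\le2$, the deviations obey a Gaussian bound at all
times.
\end{abstract}

\section{Introduction}
This work deals with the probability that a site of the asymmetric exclusion
process is occupied during an atypical fraction of a long time interval. We
look for the order of magnitude of this probability, and for its exponential
rate.

The process $\{\eta_t,\,t\ge0\}$ lives on $\{0,1\}^{\Z^d}$. A particle at
$x$ tries to jump to $y$ at rate $p(y-x)$, and the jump is cancelled if $y$
is occupied. The probability $p$ has finite range and its support generates
$\Z^d$. The Bernoulli product measures $\nur$ are invariant. We fix
$\rho\in\,]0,1[$, and $P,E$ refer to the process started from $\nur$. For a
local function $V$, set
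\[
A_t(V)=\int_0^tV(\eta_s)\,ds .
\]
The choice $V(\eta)=\eta(0)$ gives the occupation time of the origin. Recall
that the random walk with step law $p$ is transient exactly when
\begin{equation}\label{T}
\sum_z z\,p(z)\neq0\qquad\text{or}\qquad d\ge3 .
\end{equation}

The symmetric process is well understood. The large deviations of its
occupation time have speed $\sqrt t$ when $d=1$ and $t$ when $d\ge3$
\cite{landim}, and speed $t/\log t$ when $d=2$ \cite{cll}. For processes
with a drift in dimensions $d\le2$, earlier work concerns the variance. When
$\rho\ne1/2$ it is of order $t$, by \cite{ss} for $d=1$ and by
\cite{bernardin} for $d=2$. When $\rho=1/2$ it is not $O(t)$
\cite{bernardin,sethu}. For attractive systems with a drift, exponential
tails for hitting times of increasing patterns were obtained in \cite{ac}.

To our knowledge, the large deviations of occupation times have remained
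open in the presence of a drift, and for $d\le2$ even their speed was not
known. The two standard tools give nothing there. The Donsker-Varadhan
functional on $\Z^d$ vanishes on every Bernoulli measure. The Feynman-Kac
bound through the Dirichlet form only sees the symmetric process, whose
speed is $o(t)$.

Define
\[
\begin{array}{l|c|c|c}
 &\psi(\lambda)&\zeta(a)&\omega(\delta)\\ \hline
d\ge3\ \text{ or }\ \rho\neq\frac12&\lambda^2&a^2&\delta^{1/2}\\[3pt]
d=2,\ \rho=\frac12&\lambda^2\log(2+\frac1{|\lambda|})&
a^2/\log(2+\frac1a)&(\delta\log(2+\frac1\delta))^{1/2}\\[3pt]
d=1,\ \rho=\frac12&|\lambda|^{4/3}&a^4&\delta^{1/4}
\end{array}
\]
with $\psi(0)=\omega(0)=0$. Our main result is the following.

\begin{theorem}\label{the1}
Assume \eqref{T}. For every local function $V$ with $\nur(V)=0$, there are
$c,C>0$ such that for all $t>0$, $\lambda\in\R$ and $a>0$,
\begin{equation}\label{main}
E\big[e^{\lambda A_t(V)}\big]\le e^{C\psi(\lambda)t},
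\qquad\text{and}\qquad
P\big(|A_t(V)|\ge at\big)\le2e^{-c\,\zeta(a)t}.
\end{equation}
\end{theorem}

In particular, the hitting time of any non-empty local event, monotone or
not, has an exponential tail. When $\rho\ne1/2$, letting $\lambda\to0$ gives
back the variance bounds of \cite{ss,bernardin}. For the same reason, the
superlinear variances of \cite{bernardin,sethu} rule out
$\psi(\lambda)=\lambda^2$ in the last two lines of the table. We do not
claim that these two lines are optimal.

To describe the exact rate, we use the process on $\L_n=[-n,n]^d\cap\Z^d$ in
contact with reservoirs of density $\rho$. It is a finite Markov chain,
defined in Section~\ref{sec-box}, and $\II_n$ denotes its Donsker-Varadhan
functional.

\begin{theorem}\label{the2}
Assume \eqref{T}, and let $V$ be local, monotone and not constant. Then
$A_t(V)/t$ satisfies a large deviation principle with speed $t$ and convex
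rate function
\[
I(a)=\sup_{\lambda\in\R}\Big\{\lambda a-
\lim_{t\to\infty}\frac1t\log E\big[e^{\lambda A_t(V)}\big]\Big\},
\]
which vanishes only at $a=\nur(V)$. For $\min V<a<\max V$, it is the
decreasing limit
\begin{equation}\label{varia}
I(a)=\lim_{n\to\infty}\ \min\{\II_n(\mu):\ \mu(V)=a\}.
\end{equation}
\end{theorem}

Condition \eqref{T} is also necessary.

\begin{theorem}\label{the3}
If \eqref{T} fails, then $t^{-1}\log P(A_t(V)\ge at)\to0$ for every
increasing local $V$ and every $a<\max V$.
\end{theorem}

The heart of the paper is an estimate which is uniform in the size of the
box. We write $\mu\succ\nur$ for stochastic domination.

\begin{proposition}\label{key}
Assume \eqref{T}. There is $C=C(p,\rho)$ such that for every $n$, and every
probability $\mu\succ\nur$ with full support on $\{0,1\}^{\L_n}$,
\[
\max_{x\in\L_n}\mu(\eta(x))-\rho\le C\,\omega(\II_n(\mu)).
\]
\end{proposition}

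Let us explain why this holds when $d\le2$. Put $\delta=\II_n(\mu)$ and
$\chi(s)=s(1-s)$. We test $\II_n$ against an exponential built from the
Green function of the walk. Transience then shows that the mean current
under $\mu$ is everywhere within $C\sqrt\delta$ of its equilibrium value.
Since $\mu$ is almost exchangeable on blocks, the density $S$ of a block
satisfies
\[
\mu(\chi(S))\approx\nur(\chi(S)).
\]
If $\rho>1/2$, then $\chi$ decreases on $[\rho,1]$, and $\mu\succ\nur$
leaves no room for an excess of particles. If $\rho<1/2$ this is not enough,
because the density $1-\rho$ carries the same current. We exclude it by
comparison with a system of density slightly above $1/2$, for which the
result is already proved. The Gaussian order comes from a dyadic estimate on
the tails of $S$.

Several ingredients are borrowed. The approximation by reservoirs, and its
monotonicity in the volume (Lemma~\ref{lem-vol}), are adapted from Asselah's
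work on the killed zero-range process \cite{asselah}. Superadditivity
through positive correlations is used for hitting times in \cite{ac}, and
for spatial large deviations in \cite{ls}. Doubling the size of blocks under
a spectral gap estimate is a device of \cite{gj}. The proof of
Theorem~\ref{the3} uses the cycle decomposition of \cite{varadhan}. For
$d\ge3$, Theorem~\ref{the1} follows from the classical Dirichlet form bound,
and we include it for completeness.

\section{Notations and preliminaries.}
\subsection{The exclusion process.}
We assume $p(0)=0$. Let $\eta^{xy}$ be $\eta$ with the values at $x$ and $y$
exchanged, and $\nabla_{xy}g(\eta)=g(\eta^{xy})-g(\eta)$. The generator acts
on local functions by
\[
\LL g=\sum_{x,y}p(y-x)\,\eta(x)(1-\eta(y))\,\nabla_{xy}g .
\]
In the graphical construction, the ordered pair $(x,y)$ carries a Poisson
clock of rate $p(y-x)$. At each ring, $(\eta(x),\eta(y))$ is replaced by
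$(\eta(x)\wedge\eta(y),\eta(x)\vee\eta(y))$. This map preserves the
coordinatewise order. The time reversal of the stationary process is the
exclusion process with kernel $p^*(z)=p(-z)$, and so is the process of holes
$1-\eta_t$. We refer to \cite{liggett} for these facts.

Constants $c,C>0$ may change from line to line. Unless otherwise stated,
they depend only on $p$ and $\rho$.

\subsection{Order.}
Monotonicity is meant in the weak sense. Harris' inequality states that
$\nur(fg)\ge\nur(f)\nur(g)$ when $f,g$ are bounded and both increasing, or
both decreasing. For a probability $\mu$ and a local function $g$, set
\[
\Delta g=\mu(g)-\nur(g),\qquad \alpha(x)=\Delta\eta(x),\qquad
\alpha^*=\sup_x\alpha(x).
\]
Let $\partial_xg$ be the value of $g$ with $\eta(x)=1$ minus its value with
$\eta(x)=0$, and $\lip g=\sum_x\|\partial_xg\|_\infty$. If $\mu\succ\nur$,
there is an ordered coupling of the two measures
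\cite[Theorem II.2.4]{liggett}. In it, the configurations differ at $x$ with
probability $\alpha(x)$. Thus
\begin{equation}\label{order}
\Delta g\ge0\ \text{ for increasing }g,\qquad\text{and}\qquad
|\Delta g|\le\alpha^*\lip g\ \text{ for all local }g .
\end{equation}

\subsection{Exchanges and block averages.}
A {\it segment} of length $N$ starting at $x$ is the set
$K=\{x+je_1:0\le j<N\}$. We write $S_K=N^{-1}\sum_{y\in K}\eta(y)$, and
$\Pi_Kg$ for the average of $g$ over all permutations of the sites of $K$.
The operator $\Pi_K$ preserves $\nur$-means and monotonicity, and does not
increase $\lip\cdot$. For $N\ge2$,
\begin{equation}\label{proj}
\Pi_K\eta(x)=S_K,\qquad
\Pi_K\big[\eta(x)(1-\eta(x+e_1))\big]=\tfrac N{N-1}\chi(S_K).
\end{equation}
We use Hoeffding's inequality \cite{hoeffding}: a sum of $N$ variables with
values in $\{0,1\}$, independent or drawn without replacement, exceeds its
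mean by $Nr$ with probability at most $e^{-2r^2N}$, and likewise for the
lower tail.

For a probability $d\mu=f\,d\nur$ with $f$ local, set
\[
D_{xy}=\nur\big((\nabla_{xy}\sqrt f)^2\big),\qquad
D_K=\sum_{y:\ y,\,y+e_1\in K}D_{y,y+e_1}.
\]
The next lemma is standard, and is proved in the Appendix.

\begin{lemma}\label{lem-rep}
For every bounded $g$, all sites $x,y$ and every segment $K$ of length $N$,
\begin{align}
|\mu(\nabla_{xy}g)|^2&\le D_{xy}\ \mu\big((\nabla_{xy}g)^2\big),
\label{swap}\\
|\mu(g)-\mu(\Pi_Kg)|^2&\le CN^2D_K\ \mu\big(g^2+\Pi_K(g^2)\big).
\label{block}
\end{align}
\end{lemma}

\section{Finite boxes with reservoirs.}\label{sec-box}
Condition \eqref{T} is not assumed in this section.

\subsection{The open dynamics.}
For a finite $U\subset\Z^d$, let $\FF_U=\sigma(\eta(x),x\in U)$, and let
$\LL_Ug=\nur(\LL g\,|\,\FF_U)$ for $\FF_U$-measurable $g$. Under $\LL_U$,
particles jump inside $U$ as before. In addition, for $x\in U$ and
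$y\notin U$, the site $x$ is filled at rate $\rho\,p(x-y)$ and emptied at
rate $(1-\rho)p(y-x)$. These moves preserve the order, and the chain is
stochastically increasing in $\rho$. The measure $\nur$ is invariant, and
the adjoint $\LL_U^*$ is the same generator with $p^*$ in place of $p$.

The chain is irreducible. Indeed, it has an invariant measure of full
support, so each transition can be undone by a sequence of transitions. Its
classes are therefore stable under exchanges along the edges of $p+p^*$
inside $U$, and under flips at sites joined to $U^c$ by such an edge. Every
site of $U$ is linked to $U^c$ by a path of such edges.

For an $\FF_U$-measurable $V$, set $T^U_t=\exp(t(\LL_U+V))$ and
$Z_t^U=\nur(T_t^U1)$. We use the index $n$ when $U=\L_n$. Let $\Phi_n(V)$ be
the principal eigenvalue of $\LL_n+V$. We extend every probability $\mu$ on
$\{0,1\}^{\L_n}$ to $\{0,1\}^{\Z^d}$ by independent Bernoulli($\rho$)
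variables outside $\L_n$. Then
\begin{equation}\label{defI}
\II_n(\mu):=\sup_\varphi\Big\{-\int\frac{\LL_n\varphi}\varphi\,d\mu\Big\}
=\sup_\varphi\Big\{-\int\frac{\LL\varphi}\varphi\,d\mu\Big\},
\end{equation}
where $\varphi$ ranges over positive $\FF_n$-measurable functions. The
Donsker-Varadhan formula for a finite chain \cite{dv} reads
\begin{equation}\label{DV}
\Phi_n(V)=\lim_{t\to\infty}\frac1t\log Z^n_t
=\max_\mu\{\mu(V)-\II_n(\mu)\}.
\end{equation}

\subsection{Monotonicity in the volume.}
\begin{lemma}\label{lem-vol}
Let $V$ be local and monotone, and $Z_t=E[e^{A_t(V)}]$. Then $\Phi_n(V)$
increases with $n$, and
\[
\lim_{t\to\infty}\frac1t\log Z_t=\sup_{t>0}\frac1t\log Z_t
=\lim_{n\to\infty}\Phi_n(V).
\]
\end{lemma}

\begin{proof}
By particle-hole symmetry we may take $V$ increasing. By the Feynman-Kac
formula and the ordered coupling, $T^U_t1$ and $(T^U_t)^*1$ are increasing.
Harris' inequality gives
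\[
Z^U_{t+s}=\nur\big((T_t^U)^*1\cdot T^U_s1\big)\ge Z_t^UZ_s^U,
\qquad\text{so that}\qquad \Phi_n(V)=\sup_{t>0}\frac1t\log Z_t^n .
\]
Now let $U'=U\cup\{y\}$ with $y\notin U$. For $\FF_U$-measurable $g$,
\[
(\LL_{U'}-\LL_U)g=(\eta(y)-\rho)\sum_{x\in U}
\big[p(x-y)(1-\eta(x))+p(y-x)\eta(x)\big]\partial_xg .
\]
For $g=T^U_s1$, the sum is non-negative and does not depend on $\eta(y)$. In
Duhamel's formula
\[
Z_t^{U'}-Z_t^U=\int_0^t\nur\Big((T^{U'}_{t-s})^*1\cdot
(\LL_{U'}-\LL_U)T_s^U1\Big)ds,
\]
we integrate over $\eta(y)$ first. Since $(T^{U'}_{t-s})^*1$ is increasing,
we get $Z_t^{U'}\ge Z_t^U$.

In the graphical construction, $A_t(V)$ is almost surely determined by the
clocks and initial values in a finite random set. Hence $Z_t^n\uparrow Z_t$.
So $Z_t$ is supermultiplicative too, and it remains to exchange the suprema
over $t$ and $n$.
\end{proof}

\subsection{From densities to eigenvalues.}
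\begin{lemma}\label{lem-red}
Suppose that the conclusion of Proposition~\ref{key} holds for $(p,\rho)$.
Then for all $n$, all $\lambda\ge0$, and all increasing $\FF_n$-measurable
$V$ with $\lip V\le1$,
\[
\Phi_n(\lambda V)\le\lambda\,\nur(V)+C\psi(\lambda).
\]
\end{lemma}

\begin{proof}
Let $u,u^*>0$ be the principal eigenfunctions of $\LL_n+\lambda V$ and
$\LL_n^*+\lambda V$, with $\nur(uu^*)=1$. They are increasing, being limits
of the normalized semi-groups applied to $1$. By Harris' inequality,
$d\mu=uu^*d\nur$ satisfies $\mu\succ\nur$.

The measure $\mu$ is invariant for the Markov generator
$\LL^ug=u^{-1}(\LL_n+\lambda V-\Phi_n(\lambda V))(ug)$. So for $g>0$, we
have $\mu(\LL^ug/g)\ge\mu(\LL^u\log g)=0$, with equality for $g=1$. Writing
$\varphi=ug$ in \eqref{defI}, we find
$\II_n(\mu)=\lambda\mu(V)-\Phi_n(\lambda V)$. By \eqref{order},
\[
\Phi_n(\lambda V)-\lambda\nur(V)\le\lambda\alpha^*-\II_n(\mu)
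\le\sup_{\delta\ge0}\{C\lambda\,\omega(\delta)-\delta\}\le C\psi(\lambda).
\]
For the last inequality in the logarithmic case, use that $\omega$ is
increasing when $\delta\le\lambda^2$, and that
$\log(2+1/\delta)\le2\log(2+1/\lambda)$ when $\delta>\lambda^2$.
\end{proof}

\section{Measures with a small Donsker-Varadhan functional.}
In this section and in the proof of Proposition~\ref{key}, we assume
\eqref{T}. We fix $d\mu=f\,d\nur$ with $f$ positive and $\FF_n$-measurable,
and $\mu\succ\nur$. We also fix $\delta\in\,]0,1]$ with
$\II_n(\mu)\le\delta$. This is no restriction, since the proposition is
trivial when $\II_n(\mu)>1$.

\subsection{The Dirichlet form.}
Taking $\varphi=\sqrt f$ in \eqref{defI} gives
$\frac14\sum_{x,y}p(y-x)D_{xy}\le\delta$. For fixed $z$, the exchange of $x$
and $x+z$ is a product of exchanges along the translate of a fixed path of
edges of $p+p^*$. Each exchange is an isometry of $L^2(\nur)$. Hence
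\begin{equation}\label{dir}
\sum_xD_{x,x+z}\le C_z\,\delta .
\end{equation}
By \eqref{swap}, $|\alpha(x)-\alpha(y)|^2\le D_{xy}$. Summing over nearest
neighbours,
\begin{equation}\label{grad}
\sum_{x\sim y}(\alpha(x)-\alpha(y))^2\le C\delta .
\end{equation}

\subsection{The current.}
For $z\ne0$, set $w(x,z)=\Delta[\eta(x)(1-\eta(x+z))]$, and let
$w(x)=w(x,e_1)$. Let $\{X_k\}$ be the discrete time walk with step law $p$,
and $G$ its Green function. For a finitely supported probability $\pi$ on
$\Z^d$, set
\[
\gamma(\pi)=\sup_x\sum_yG(x,y)\pi(y)\le G(0,0)<\infty .
\]

\begin{lemma}\label{lem-cur}
We have $|\sum_x\pi(x)w(x)|\le C\sqrt{\gamma(\pi)\delta}$. In particular,
$\sup_x|w(x)|\le C\sqrt\delta$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma(\pi)$. Let $\tau=\inf\{k\ge0:X_k\notin\L_n\}$, and
\[
h(x)=E_x\Big[\sum_{k<\tau}\pi(X_k)\Big],\qquad
Rh(x)=\sum_zp(z)\big(h(x+z)-h(x)\big).
\]
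Then $0\le h\le\gamma$, $h=0$ outside $\L_n$, and $Rh=-\pi$ on $\L_n$. Thus
\begin{equation}\label{energy}
\sum_{x,z}p(z)\big(h(x+z)-h(x)\big)^2=-2\sum_xh(x)Rh(x)\le2\gamma .
\end{equation}

\noindent{\bf Step 1.} Let $F=\sum_xh(x)\eta(x)$ and $\varphi=e^{\theta F}$,
with $|\theta|\le1/\gamma$. Since $e^y-1\le y+y^2$ for $|y|\le1$,
\eqref{energy} yields $\LL\varphi/\varphi\le\theta\LL F+2\gamma\theta^2$.
By \eqref{defI},
\[
-\theta\,\mu(\LL F)\le\delta+2\gamma\theta^2 .
\]
We take $\theta=\pm\min(1/\gamma,\sqrt{\delta/\gamma})$. As
$\gamma\delta\le G(0,0)$, we obtain $|\mu(\LL F)|\le C\sqrt{\gamma\delta}$.

\smallskip\noindent{\bf Step 2.} Since $\nur(\LL F)=0$,
\[
\mu(\LL F)=\sum_{x,z}p(z)\big(h(x+z)-h(x)\big)w(x,z).
\]
By \eqref{swap}, $|w(x,z)-w(x)|^2\le D_{x+z,\,x+e_1}$. By the Cauchy-Schwarz
inequality, \eqref{dir} and \eqref{energy}, replacing $w(x,z)$ by $w(x)$
costs at most $C\sqrt{\gamma\delta}$. Therefore
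$|\sum_xw(x)Rh(x)|\le C\sqrt{\gamma\delta}$.

It remains to bound $\sum_{x\notin\L_n}w(x)(Rh(x)+\pi(x))$. For
$x\notin\L_n$, the variable $\eta(x)$ is independent of the others and
$\alpha(x)=0$. So $w(x)=\rho\,(\alpha(x)-\alpha(x+e_1))$, and
$\sum_{x\notin\L_n}w(x)^2\le C\delta$ by \eqref{grad}. Also
$\sum_x(Rh(x))^2\le2\gamma$ by \eqref{energy}, and
$\sum_x\pi(x)^2\le\max\pi\le\gamma$. We conclude by the Cauchy-Schwarz
inequality.
\end{proof}

Let $K$ be a segment of length $N\ge2$ starting at $x$. From \eqref{proj},
\eqref{block} and Lemma~\ref{lem-cur},
\begin{equation}\label{blocks}
|\alpha(x)-\Delta S_K|\le CN\sqrt{D_K},\qquad
|\Delta\chi(S_K)|\le C\sqrt\delta+CN\sqrt{D_K}.
\end{equation}

\subsection{Tails of block densities.}
For $r>0$, define the increasing functions
\[
h^+_r(s)=(s-\rho-r)_+,\qquad h_r^-(s)=-(\rho-r-s)_+ .
\]
Fix a site $x$, and let $S_N$ be the density of the segment of length $N$
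starting at $x$.

\begin{lemma}\label{lem-tail}
Let $r,\e>0$. There are a power of two $N_0\ge2$ and a constant $C$,
depending only on $p,\rho,r,\e$, such that for every power of two
$M\ge N_0$,
\begin{align}
\Delta h_{2r}^-(S_{N_0})&\le\e\alpha^*+C\sqrt\delta,\label{low}\\
\Delta h_{2r}^+(S_{N_0})&\le\e\alpha^*+C\sqrt\delta+CM^2\delta
+\mu\big(h^+_r(S_M)\big).\label{up}
\end{align}
\end{lemma}

\begin{proof}
Fix a sign $\sigma=\pm$, and set $r_N=r(1+N^{-1/4})$ and
$H_N=h^\sigma_{r_N}(S_N)$. The function $h^\sigma_{r'}-h^\sigma_{r''}$ is
increasing when $r'\le r''$. So \eqref{order} gives
\begin{equation}\label{ends}
\Delta h^\sigma_{2r}(S_N)\le\Delta H_N\le\Delta h^\sigma_r(S_N).
\end{equation}
Let $\Pi$ be the average over permutations of the segment of length $2N$.

\smallskip\noindent{\bf Step 1.} We show that, with $\e_N=Ce^{-c\sqrt N}$,
\begin{equation}\label{incr}
H_{2N}+\e_NS_{2N}-\Pi H_N\quad\text{is increasing.}
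\end{equation}
This function depends only on $k=2NS_{2N}$. To pass from $k$ to $k+1$,
choose the site of the additional particle uniformly, and place the other
$k$ particles uniformly on the remaining $2N-1$ sites. The increment of
$\Pi H_N$ is then
\begin{equation}\label{increment}
\frac12\,E\Big[h^\sigma_{r_N}\Big(\frac{j+1}N\Big)
-h^\sigma_{r_N}\Big(\frac jN\Big)\Big],
\end{equation}
where $j$ counts those of the $k$ particles which fall in a given set of
$N-1$ sites. Note that $|E[j]-k/2|\le1/2$.

The quantity \eqref{increment} is at most $1/(2N)$. This equals the
increment of $H_{2N}$ if $[\frac k{2N},\frac{k+1}{2N}]$ lies in the
half-line $\{s:\sigma(s-\rho)\ge r_{2N}\}$. Otherwise
$\sigma(\frac k{2N}-\rho)\le r_{2N}+\frac1{2N}$, whereas the bracket in
\eqref{increment} vanishes unless $\sigma(\frac jN-\rho)\ge r_N-\frac1N$.
The latter then forces
\[
|j-E[j]|\ge N(r_N-r_{2N})-2\ge cN^{3/4}-2 .
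\]
By Hoeffding's inequality, \eqref{increment} is in that case at most
$\e_N/(2N)$. This proves \eqref{incr}.

\smallskip\noindent{\bf Step 2.} By \eqref{incr}, \eqref{order},
\eqref{block} and \eqref{dir},
\begin{equation}\label{dyadic}
\Delta H_N\le\Delta H_{2N}+\e_N\alpha^*+CN\sqrt{\delta\,m_N},
\qquad m_N:=\mu\big(H_N^2+\Pi(H_N^2)\big).
\end{equation}
Choose $N_0$ so that the sum of $\e_N$ over the powers of two $N\ge N_0$ is
at most $\e/2$. By Hoeffding's inequality, $\nur(H_N^2)\le e^{-2r^2N}$.

If $\sigma=-$, then $H_N^2$ is decreasing, so $m_N\le2e^{-2r^2N}$. Moreover
$\Delta H_N\le\nur(|H_N|)$, which tends to $0$. Summing \eqref{dyadic} over
all powers of two $N\ge N_0$, and using \eqref{ends}, we get \eqref{low}.

If $\sigma=+$, then $\lip{H_N^2}\le2$, so $m_N\le2e^{-2r^2N}+4\alpha^*$ by
\eqref{order}. We sum \eqref{dyadic} over the powers of two $N_0\le N<M$.
The last terms add up to at most
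\[
C\sqrt\delta+CM\sqrt{\delta\alpha^*}
\le C\sqrt\delta+\tfrac\e2\alpha^*+CM^2\delta .
\]
With \eqref{ends} and $h_r^+\ge0$, this gives \eqref{up}.
\end{proof}

\section{Density bounds: Proofs of Proposition~\ref{key} and
Theorem~\ref{the1}.}
We use two classical facts on effective resistances \cite[Chapter 2]{lp}.
Let $\mathcal E(b)=\sum_{x\sim y}(b(x)-b(y))^2$. If $d\ge3$ and $b$ has
finite support, then $\sup b^2\le C\mathcal E(b)$. If $d=2$, then
$|b(x)-b(y)|^2\le C\mathcal E(b)\log(2+|x-y|)$.

The first fact and \eqref{grad} prove Proposition~\ref{key} when $d\ge3$.
We now assume that $d\le2$, so that $p$ has a non-zero drift.

\subsection{Densities above one half.}\label{sec-above}
Let $r=(2\rho-1)/8$. We have $-\chi'\ge4r$ on $[\rho-2r,1]$, and
$-\chi'\ge-1$ on $[0,1]$. So $s\mapsto-\chi(s)+2h^-_{2r}(s)-4rs$ is
increasing on $[0,1]$. Apply Lemma~\ref{lem-tail} with $\e=r$. By
\eqref{order}, \eqref{blocks} and \eqref{low}, for every $x$,
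\[
4r\,\alpha(x)\le|\Delta\chi(S_{N_0})|+2\Delta h_{2r}^-(S_{N_0})+C\sqrt\delta
\le2r\alpha^*+C\sqrt\delta .
\]
Taking the supremum over $x$, we get $\alpha^*\le C\sqrt\delta$.

\subsection{Densities below one half.}
Let $r=(1-2\rho)/8$, so that $\rho+4r=1/2$. Now
$s\mapsto\chi(s)+2h^+_{2r}(s)-4rs$ is increasing on $[0,1]$. The same
argument with \eqref{up} gives, for every $x$ and every power of two
$M\ge N_0$,
\begin{equation}\label{below}
4r\,\alpha(x)\le2r\alpha^*+C\sqrt\delta+CM^2\delta
+2\mu\big(h_r^+(S_M)\big).
\end{equation}
We have to bound the last term. In Steps 1 and 2, $K$ is an arbitrary
segment of length $N\ge2$.

\smallskip\noindent{\bf Step 1.} Let $\rho'=\frac12+r$ and
$g=(S_K-\frac12-2r)_+$. The function $g_n=\nur(g\,|\,\FF_n)$ is increasing,
and
\[
\lip{g_n}\le1,\qquad\mu(g_n)=\mu(g),\qquad
\nu_{\rho'}(g_n)\le\nu_{\rho'}(g)\le e^{-2r^2N}.
\]
Let $\Phi_n'$ be the principal eigenvalue for reservoirs of density $\rho'$.
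Since the open process is stochastically increasing in the density,
$\Phi_n(\lambda g_n)\le\Phi'_n(\lambda g_n)$ for $\lambda\ge0$. By
Section~\ref{sec-above}, Lemma~\ref{lem-red} applies at density $\rho'$.
With \eqref{DV},
\[
\lambda\mu(g)-\delta\le\Phi_n(\lambda g_n)\le\Phi_n'(\lambda g_n)
\le\lambda e^{-2r^2N}+C\lambda^2 .
\]
The choice $\lambda=\sqrt\delta$ yields
\begin{equation}\label{high}
\mu(g)\le e^{-2r^2N}+C\sqrt\delta .
\end{equation}

\noindent{\bf Step 2.} Let $\tilde\chi(s)=\chi(s\wedge(\rho+2r))$. Since
$\chi(\rho+2r)=\chi(\frac12+2r)$, we have on $[0,1]$
\[
\tilde\chi(s)-(s-\tfrac12-2r)_+\le\chi(s)\le\tilde\chi(s)+1_{\{s>\rho+2r\}}.
\]
Integrate the left inequality against $\mu$ and the right one against
$\nur$. This gives
\[
\Delta\tilde\chi(S_K)\le\Delta\chi(S_K)+\mu(g)+e^{-2r^2N}.
\]
Let $k(s)=\min\{(s-\rho-\frac r2)_+,\frac r2\}$. Then $\tilde\chi-rk$ is
increasing, so $r\Delta k(S_K)\le\Delta\tilde\chi(S_K)$. Also
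$h_r^+\le2k/r$ and $\nur(k(S_K))\le e^{-r^2N/2}$. From \eqref{blocks} and
\eqref{high},
\begin{equation}\label{oneblock}
\mu\big(h^+_r(S_K)\big)\le C\big(\sqrt\delta+N\sqrt{D_K}+e^{-r^2N/2}\big).
\end{equation}

\noindent{\bf Step 3.} Let $N$ be the least power of two not smaller than
$\max\{N_0,r^{-2}\log(1/\delta)\}$, and let $M=N^3$. Cut the segment of
length $M$ into $N^2$ disjoint segments $K_i$ of length $N$. By \eqref{dir},
\[
\frac1{N^2}\sum_iN\sqrt{D_{K_i}}\le\Big(\sum_iD_{K_i}\Big)^{1/2}
\le C\sqrt\delta .
\]
As $h_r^+$ is convex, $h_r^+(S_M)\le N^{-2}\sum_ih_r^+(S_{K_i})$. So
\eqref{oneblock} gives $\mu(h_r^+(S_M))\le C\sqrt\delta$. Finally
$M^2\delta\le C\sqrt\delta$, because $M\le C(1+\log(1/\delta))^3$. Taking
the supremum over $x$ in \eqref{below}, we get $\alpha^*\le C\sqrt\delta$.

\subsection{Density one half on the line.}
Write $\bar\eta=\eta-\frac12$. We have
$\mu(\bar\eta(y)\bar\eta(y+1))=\frac12(\alpha(y)-\alpha(y+1))-w(y)$. By
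\eqref{grad} and Lemma~\ref{lem-cur}, this is at most $C\sqrt\delta$ in
absolute value. Set $\ell=2/\sqrt\delta$, $\kappa=1-1/\ell$, and
\[
Y_y=\sum_{j\ge1}\kappa^j\bar\eta(y-j),\qquad b_y=\mu(\bar\eta(y)Y_y),\qquad
Q=\sup_y\mu(Y_y^2).
\]
These quantities are bounded uniformly in $y$, and
$Y_{y+1}=\kappa(Y_y+\bar\eta(y))$. By \eqref{swap},
$|\mu(\bar\eta(y+1)Y_y)-b_y|^2\le QD_{y,y+1}$. Hence
\[
|b_{y+1}|\le\kappa\Big(|b_y|+C\sqrt\delta+\sqrt{QD_{y,y+1}}\Big).
\]
We iterate, and use the Cauchy-Schwarz inequality and \eqref{dir}:
\[
\sup_y|b_y|\le C\ell\sqrt\delta+C\sqrt{\ell\delta Q}\le C+C\sqrt{Q/\ell}.
\]
On the other hand, $\mu(Y_{y+1}^2)=\kappa^2(\mu(Y_y^2)+2b_y+\frac14)$, so
that
\[
Q\le\ell\Big(\frac14+2\sup_y|b_y|\Big)\le C\ell+C\sqrt{\ell Q}.
\]
Thus $Q\le C\ell$. Now $\sum_{j\ge1}\kappa^j=\ell-1\ge\ell/2$, and
$|\alpha(y)-\alpha(y-j)|\le C\sqrt{j\delta}$ by \eqref{grad}. Therefore
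\[
(\ell-1)\alpha(y)\le\mu(Y_y)+C\ell^{3/2}\sqrt\delta\le C\sqrt\ell,
\]
which gives $\alpha^*\le C\delta^{1/4}$.

\subsection{Density one half in the plane.}
Fix a site $x_0$. Let $N=\lceil2/\delta\rceil$, $M=N^2$, and let $\pi$ be
uniform on $x_0+\L_M$. The walk has bounded steps and a non-zero drift, so
$P_0(X_k\in\L_{2M})\le e^{-ck}$ for $k\ge CM$. From any starting point, it
thus spends an expected time at most $CM$ in $x_0+\L_M$. Hence
$\gamma(\pi)\le C/M$, and Lemma~\ref{lem-cur} gives
$|\sum_x\pi(x)w(x)|\le C\delta$.

Let $K_x$ be the segment of length $N$ starting at $x$. Since
$\chi(s)=\frac14-(s-\frac12)^2$, \eqref{proj} and \eqref{block} give
\[
\mu\big((S_{K_x}-\tfrac12)^2\big)\le\frac1N-w(x)+CN\sqrt{D_{K_x}} .
\]
By \eqref{blocks},
$\alpha(x)^2\le2\mu((S_{K_x}-\frac12)^2)+CN^2D_{K_x}$. Each edge belongs to
at most $N$ of the segments $K_x$, so
$\sum_x\pi(x)D_{K_x}\le CN\delta/M^2=C\delta N^{-3}$. Averaging against
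$\pi$, we obtain
\[
\sum_x\pi(x)\alpha(x)^2\le\frac2N+C\delta+C\sqrt{\delta/N}+C\delta/N
\le C\delta .
\]
So $\alpha(x)\le C\sqrt\delta$ for some $x\in x_0+\L_M$. By \eqref{grad} and
the resistance bound, $\alpha(x_0)\le C\sqrt{\delta\log M}\le
C\omega(\delta)$. This completes the proof of Proposition~\ref{key}.\qed

\subsection{Proof of Theorem~\ref{the1}.}
Constants may now depend on $V$. If $V$ is increasing and $\lambda\ge0$, the
first bound in \eqref{main} follows from Lemmas~\ref{lem-vol}
and~\ref{lem-red}. If $V$ is decreasing and $\lambda\ge0$, we apply this to
the holes, which have kernel $p^*$ and density $1-\rho$.

For a general $V$, let $W=\lip V\sum_x(\eta(x)-\rho)$, the sum being over
the support of $V$. Then $\pm V$ is the sum of the increasing function
$W\pm V$ and the decreasing function $-W$, both centred. The Cauchy-Schwarz
inequality gives the first bound for all $\lambda$.

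The second bound is trivial for $a>\|V\|_\infty$. Otherwise it follows from
Chebyshev's inequality with $\lambda=\pm c'\zeta(a)/a$ and $c'$ small.\qed

\section{Rate function: Proof of Theorem~\ref{the2}.}
We may take $V$ increasing. Write $v_-<v<v_+$ for its minimum, mean and
maximum, and $A_t=A_t(V)$.

\smallskip\noindent{\bf Step 1.} Given $\eta_t$, the events $\{A_t\ge ta\}$
and $\{A_{t+s}-A_t\ge sb\}$ are independent. Their conditional probabilities
are increasing in $\eta_t$, because the process and its time reversal both
preserve the order. By Harris' inequality,
\[
P(A_{t+s}\ge ta+sb)\ge P(A_t\ge ta)\,P(A_s\ge sb).
\]
Also $P(A_t\ge tv_+)\ge ce^{-Ct}$, since the support of $V$ may start full
and see no clock ring. It follows that
$J(a)=-\lim_tt^{-1}\log P(A_t\ge ta)$ exists, and is finite, increasing and
convex on $]-\infty,v_+]$.

For $a<v$ we have $P(A_t\ge ta)\ge(v-a)/(v_+-a)$, so $J(a)=0$. By continuity
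$J(v)=0$. By Theorem~\ref{the1}, $J>0$ on $]v,v_+]$. Thus $J$ is continuous
and strictly increasing on $[v,v_+[$, and
\begin{equation}\label{local}
\lim_{t\to\infty}\frac1t\log P(ta\le A_t<tb)=-J(a)
\qquad\text{for }v<a<b<v_+ .
\end{equation}

\noindent{\bf Step 2.} Set $I=J$ on $[v,v_+[$, and
$I(v_+)=\lim_{a\uparrow v_+}J(a)\le J(v_+)$. Define $I$ on $[v_-,v]$ in the
same way from the lower tails, and set $I=\infty$ outside $[v_-,v_+]$. Then
$I$ is convex, is continuous on $[v_-,v_+]$, and vanishes only at $v$. The
upper bound for closed sets follows from the two tail limits. The lower
bound for open sets follows from \eqref{local}, its analogue below $v$, and
continuity. Varadhan's lemma and convex duality give the first formula for
$I$.

\smallskip\noindent{\bf Step 3.} Let $I_n(a)$ be the minimum in
\eqref{varia}. It is convex, lower semicontinuous and finite on
$[v_-,v_+]$, and by \eqref{DV} its Legendre transform is
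$\lambda\mapsto\Phi_n(\lambda V)$. By Lemma~\ref{lem-vol}, $I_n$ decreases
to a convex function which has the same Legendre transform as $I$. The two
functions therefore agree on $]v_-,v_+[$.\qed

\section{Recurrent walks: Proof of Theorem~\ref{the3}.}
Here $d\le2$ and $p$ has mean zero. The non-negative weights on the support
of $p$ with mean zero form a rational polyhedral cone. This cone is
generated by integer vectors, and each of them lists the steps of a closed
path. So $\LL$ is a positive combination of the translates of finitely many
generators
\[
\LL_\Gamma=\sum_{i=0}^{k-1}\eta(y_i)(1-\eta(y_{i+1}))\nabla_{y_iy_{i+1}},
\qquad\Gamma=(y_0,\dots,y_k=y_0).
\]

Let $\theta:\Z^d\to\R$ vanish outside $\L_n$, and let $d\mu=f\,d\nur$ with
$f$ proportional to $\exp\sum_x\theta(x)\eta(x)$. Given $\Gamma$, let $f_0$
be the minimum of $f$ over permutations of the sites of $\Gamma$. For every
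local $g$,
\[
\nur(f_0\,\LL_\Gamma g)=\sum_i\nur\big(f_0\,g\,(\eta(y_{i+1})-\eta(y_i))\big)
=0 .
\]
Moreover, for every real $y$,
\[
f(1-e^y)+f_0\,y\le f-f_0-f_0\log(f/f_0)\le f\,(1-f_0/f)^2 .
\]
We use these two facts with $g=\log\varphi$ and $y=\nabla_{y_iy_{i+1}}g$,
and find
\[
-\int\frac{\LL_\Gamma\varphi}\varphi\,d\mu\le k\,\mu\big((1-f_0/f)^2\big)
\le C\max_{i,j}(\theta(y_i)-\theta(y_j))^2 .
\]
Summing over the paths and their translates gives
$\II_n(\mu)\le C\mathcal E(\theta)$.

The simple random walk on $\Z^d$ is recurrent. So for any constant $B$,
there are finitely supported $\theta$, equal to $B$ on the support of $V$,
with $\mathcal E(\theta)$ arbitrarily small. As $B\to\infty$, $\mu(V)$ tends
to $\max V$. By \eqref{DV} and Lemma~\ref{lem-vol},
$t^{-1}\log Z_t\to\max V$. The theorem follows, because
$Z_t\le e^{at}+e^{t\max V}P(A_t(V)\ge at)$.\qed

\section{Appendix}
We prove Lemma~\ref{lem-rep}. Since $\nur$ is exchangeable,
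\[
\mu(\nabla_{xy}g)=-\frac12\nur\Big(\nabla_{xy}g\ \nabla_{xy}\sqrt f\
\big(\sqrt{f(\eta)}+\sqrt{f(\eta^{xy})}\big)\Big),
\]
and \eqref{swap} follows from the Cauchy-Schwarz inequality.

For \eqref{block} we use the spectral gap of the symmetric exclusion process
on a segment \cite{dsc}: uniformly in the number of particles, it is at
least $c/N^2$. In our notation,
$\nur((\sqrt f-\Pi_K\sqrt f)^2)\le CN^2D_K$. Put $\bar f=\Pi_Kf$. As
$\Pi_K\sqrt f\le\sqrt{\bar f}$,
\[
\nur\Big(\big(\sqrt f-\sqrt{\bar f}\big)^2\Big)
=2\nur\Big(\bar f-\sqrt{\bar f}\ \Pi_K\sqrt f\Big)
\le2\nur\Big(f-(\Pi_K\sqrt f)^2\Big)\le CN^2D_K .
\]
Finally,
\[
\mu(g)-\mu(\Pi_Kg)
=\nur\Big(g\,\big(\sqrt f-\sqrt{\bar f}\big)\big(\sqrt f+\sqrt{\bar f}\big)\Big),
\qquad \nur(g^2\bar f)=\mu(\Pi_K(g^2)),
\]
and the Cauchy-Schwarz inequality gives \eqref{block}.\qed

\end{document}
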